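\documentclass[reqno, oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{rmk}[nul]{Remark}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{exm}[nul]{Example}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Aoo}{\mathbb{A}_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sus}{\Sigma^{\infty}_+}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Herm}{Herm}
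\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gra}{Gr}

\begin{document}

\title{The Multiplicative Splitting of $\Omega SU(n)$ via Koszul Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahn and Yuan proved that the Bott filtration of $\Sus \Omega SU(n)$ is equivalent to its associated graded as a filtered $\Aoo$-algebra. We give a short proof that uses neither Weiss calculus nor the Beilinson--Drinfeld Grassmannian, and that does not assume the additive splitting of Mitchell and Richter. Pairs of matrices with product zero form a commutative ring spectrum, filtered by rank, which models the Spanier--Whitehead dual of $SU(n)$. Its Koszul dual is a multiplicative filtration of $\Sus \Omega SU(n)$ opposite to the Bott filtration, and intersecting the two gives the splitting.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

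\section{Introduction}

This paper concerns the stable homotopy type of $\Omega SU(n)$, or equivalently of the affine Grassmannian of $SL_n(\C)$. We allow $2 \le n \le \infty$, the last case being obtained by taking unions. Composition of loops makes
$$A=\Sus \Omega SU(n)$$
into an $\Aoo$-ring spectrum.

Give $\C^n$ an orthonormal basis $e_0,e_1,\dots$. For a line $\ell \subset \C^n$, let $\lambda_\ell \in \Omega U(n)$ be the loop whose value at $z \in S^1$ multiplies $\ell$ by $z$ and fixes $\ell^\perp$, and put $\lambda=\lambda_{\C e_0}$. The pointwise products
$$F_{n,k}=\{\lambda_{\ell_1}\cdots\lambda_{\ell_k}\} \subset \Omega U(n)$$
form the Schubert variety of coweight $(k,0,\dots,0)$. The translates $\lambda^{-k}F_{n,k}$ are nested subspaces of $\Omega SU(n)$, and we call the filtered spectrum $\{\Sus \lambda^{-k}F_{n,k}\}_{k \ge 0}$ the \emph{Bott filtration}. Its homology is classical:

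\begin{thm}[Bott \cite{Bott}, Mitchell \cite{Mitchell}; see also \cite{Segal}] \label{thm:BottMitchell}
The Pontryagin ring $H_*(\Omega SU(n);\Z)$ is a polynomial ring $P=\Z[b_i : 1 \le i<n]$ with $|b_i|=2i$. Write $P_j$ for the span of the monomials of length $j$. Then $H_*(\lambda^{-k}F_{n,k};\Z)$ maps isomorphically onto $P_{\le k}=\bigoplus_{j \le k}P_j$.
\end{thm}

In particular, the Bott filtration has colimit $A$. Mitchell and Richter showed that it splits \cite{CrabbMitchell}, and Hahn and Yuan showed that it splits multiplicatively \cite[Theorems 1.3 and 1.6]{HY}. Our purpose is to give a simpler proof of the latter result. By an \emph{$\Aoo$ structure on the Bott filtration} we mean a structure of $\Aoo$-algebra in filtered spectra that induces the loop multiplication on the colimit $A$.

\begin{thm}[Hahn--Yuan] \label{thm:Main}
Let $2 \le n \le \infty$. The Bott filtration of $\Sus \Omega SU(n)$ admits an $\Aoo$ structure. With any such structure, it is equivalent to its associated graded as an $\Aoo$-algebra in filtered spectra.
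\end{thm}

\begin{rmk}
As the splitting holds for every $\Aoo$ structure, it holds for the one built in \cite[\S 4]{HY} from the fusion product. The theorem cannot be improved from $\Aoo$ to $\mathbb{E}_2$ when $n \ge 4$ \cite[Theorem 1.9]{HY}. We do not revisit the $\mathbb{E}_2$ results of that paper.
\end{rmk}

The proof in \cite{HY} builds on Arone's derivation of the additive splitting from Weiss calculus \cite{Arone}. Hahn and Yuan make the Bott filtration multiplicative using Beilinson--Drinfeld Grassmannians, prove that the Weiss tower is symmetric monoidal, and establish a criterion by which a multiplicative tower splits a multiplicative filtration. Arone's theorem then verifies the hypothesis of the criterion. Products in Weiss calculus have since been studied further in \cite{Hendrian, MalinTaggart}.

We keep the idea of playing the Bott filtration against a second filtration running the other way. In homology the obvious candidate is given by the powers $P_{\ge k}$ of the augmentation ideal, and our main step is to realize these by spectra:

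\begin{customthm}{\ref{thm:Ideal}}
There is a graded $\Aoo$-algebra $(K^0,K^1,\dots)$ of connective spectra, with an algebra map to $(A,A,\dots)$, such that $H_*(K^k)$ maps isomorphically onto $P_{\ge k}$ for each $k$.
\end{customthm}

Since $P_{\le k} \cap P_{\ge k}=P_k$, the summands of the splitting will simply be the fiber products
$$\Sus \lambda^{-k}F_{n,k} \times_A K^k.$$
A fiber product of algebras is an algebra, so there is no coherence left to check. We explain this in Section \ref{sec:Opposite}.

To find $K$, we use the Eilenberg--Moore theorem, according to which $A$ is Koszul dual to the Spanier--Whitehead dual $D(SU(n)_+)$. It is then enough to filter this finite ring spectrum by word length in the exterior algebra $H^*(SU(n))$. Section \ref{sec:Rank} does so on the point-set level: chain complexes
$$\C^{n-1} \xrightarrow{\ a\ } \C^p \xrightarrow{\ h\ } \C^n$$
form a model for $D(SU(n)_+)$, with product the direct sum of middle terms and with filtration the rank of $a$. Checking this takes one count of Schubert cells and one degree computation. We take the Koszul dual in Section \ref{sec:Koszul} and finish in Section \ref{sec:Split}. Apart from standard foundations, the only results quoted are Theorem \ref{thm:BottMitchell} and the Eilenberg--Moore theorem.

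\begin{rmk}
Several of the ideas have earlier sources. Splitting by means of an opposite tower is the method of \cite{Arone}, who credits it to Goodwillie, and Lemma \ref{lem:Opposite} takes the place of the criterion proved in \cite[Appendix B]{HY}. Intersecting two filtrations to get a grading is borrowed from Hodge theory. The layers of our rank filtration are dual to the Thom spaces in Miller's splitting \cite{Miller}. Towers with those Thom spaces as layers were built by Arone \cite{Arone} and by Ullman \cite{Ullman}, and the use of polar decomposition is familiar from \cite{Crabb, Ullman}. Construction \ref{cnstr:R} was suggested by Vassiliev's conical resolution of the variety of singular matrices \cite{Vassiliev}. I have not found in the literature its strictly multiplicative form, or its use in splitting $\Omega SU(n)$.
\end{rmk}

\subsection*{Notation and conventions}
\begin{enumerate}
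\item We work in the $\infty$-category of spectra \cite{HA}, except when we specify orthogonal spectra. \emph{Algebra} means $\Aoo$-algebra, $D$ is Spanier--Whitehead duality, and homology is integral.
\item Filtered, $\Z$-filtered, and graded spectra are indexed by the poset $\Z_{\ge 0}$, the poset $\Z$, and the set $\Z_{\ge 0}$, respectively. All carry the Day convolution $\otimes$, whose algebras are the lax monoidal functors \cite[\S 2.2.6]{HA}. We call the index the \emph{weight}. A filtered spectrum is made $\Z$-filtered by placing $0$ in negative weights.
\item The forgetful functor $\res$ from filtered to graded spectra has a left adjoint $I$, with $(IG)_k=G_0 \vee \dots \vee G_k$. The functors $I$, $\gr$, and $X \mapsto X_\infty=\colim X$ are symmetric monoidal, and $\gr I \simeq \mathrm{id}$ \cite[\S 3]{LurieRot}. A filtered algebra $X$ is \emph{equivalent to its associated graded} if $X \simeq I \gr X$ as filtered algebras.
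\item We write $\underline{A}$ for the constant graded algebra $(A,A,\dots)$. Algebra maps $G \to \underline{A}$ correspond to algebra maps $\bigvee_k G_k \to A$.
\end{enumerate}

\section{Splittings from Opposite Filtrations} \label{sec:Opposite}

We begin with the formal part of the argument. In this section only, $A$ may be any algebra in spectra whose homology has a decomposition $H_*(A)=\bigoplus_{j \ge 0}P_j$ into graded subgroups.

\begin{lem} \label{lem:Opposite}
Let $X$ be a filtered spectrum with colimit $A$, and let $K=(K^0,K^1,\dots) \to \underline{A}$ be a map of graded algebras. Suppose that all $X_k$ and $K^k$ are connective, and that $H_*(X_k)$ and $H_*(K^k)$ map isomorphically onto $P_{\le k}$ and $P_{\ge k}$, respectively.
\begin{enumerate}
\item If $\res X \to \underline{A}$ can be made a map of graded algebras, then $X$ can be made a filtered algebra with colimit the algebra $A$.
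\item Whenever $X$ is made a filtered algebra with colimit the algebra $A$, it is equivalent to its associated graded.
\end{enumerate}
\end{lem}

\begin{proof}
Form the pullback of graded spectra
$$G=\res X \times_{\underline{A}} K.$$
The map $P_{\le k} \oplus P_{\ge k} \to H_*(A)$ is onto, so the Mayer--Vietoris sequence identifies $H_*(G_k)$ with $P_{\le k} \cap P_{\ge k}=P_k$. The projection $G \to \res X$ has an adjoint $f:IG \to X$. In weight $k$ this is a map
$$G_0 \vee \dots \vee G_k \longrightarrow X_k$$
of bounded below spectra, and it is an isomorphism in homology. Hence $f$ is an equivalence.

In both (1) and (2), the pullback defining $G$ is a pullback of graded algebras. Thus $IG$ is a filtered algebra, and $f_\infty:\bigvee_k G_k \to A$ is an algebra map. Transporting the structure along $f$ proves (1). In case (2), $f$ is itself an algebra map, being adjoint to one. Applying $\gr$ gives $G \simeq \gr X$, and so $X \simeq IG \simeq I\gr X$ as filtered algebras.
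\end{proof}

\section{The Rank Filtration on the Dual of \texorpdfstring{$SU(n)$}{SU(n)}} \label{sec:Rank}

In this section $n$ is finite and $m=n-1$. Let $V_j \subset \C^n$ be the span of $e_1,\dots,e_j$, and let $Z_j$ be the Stiefel manifold of linear isometries $g:V_j \to \C^n$, based at the inclusion $g_0$. We abbreviate $V=V_m$ and $Z=Z_m$. Restriction to $V$ identifies $SU(n)$ with $Z$. Our goal is the following:

\begin{thm} \label{thm:Rank}
There is a filtered algebra $R$ of finite spectra, with $R_0 \simeq \bS$ and with an equivalence of algebras $R_\infty \simeq D(Z_+)$, such that $H_*(\gr R)$ is an exterior algebra on classes of weight $1$ and degrees $-3,-5,\dots,-(2m+1)$.
\end{thm}

\subsection{A ring spectrum of chain complexes}

We write $Y^+$ for the one-point compactification of $Y$, and give linear maps the norm $|a|^2=\operatorname{tr}(a^*a)$.

\begin{cnstr} \label{cnstr:R}
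For $k,p \ge 0$, let
$$C_k(p)=\{(a,h) \in \Hom(V,\C^p) \times \Hom(\C^p,\C^n) \ :\ ha=0,\ \rank a \le k\}.$$
This is a closed subset of a vector space, and $O(p)$ acts on it through $\C^p$. Direct sum of middle terms defines closed embeddings
$$C_k(p) \times C_l(q) \longrightarrow C_{k+l}(p+q), \qquad \big((a,h),(a',h')\big) \longmapsto \left(\begin{pmatrix} a \\ a' \end{pmatrix}, \begin{pmatrix} h & h' \end{pmatrix}\right).$$
They are equivariant, associative, unital, and commutative up to the permutation exchanging the two blocks. For $k=l=0$ they are homeomorphisms, since $C_0(p)=\Hom(\C^p,\C^n)$. Write $S^{2np}=C_0(p)^+$ and set
$$R_k(p)=\Map_*\big(S^{2np},\ C_k(p)^+ \wedge S^p\big),$$
with $O(p)$ acting by conjugation. Smashing maps together gives products $R_k(p) \wedge R_l(q) \to R_{k+l}(p+q)$, and $x \mapsto \mathrm{id} \wedge x$ gives units $S^p \to R_0(p)$. Thus $k \mapsto R_k$ is a lax symmetric monoidal functor from $\Z_{\ge 0}$ to orthogonal spectra. The passage from orthogonal spectra to spectra is lax symmetric monoidal \cite[Theorem A.7]{NS}, so we obtain a filtered algebra $R$. Its terms are
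\begin{equation} \label{eqn:Rk}
R_k \simeq \colim_p \Sigma^{-2np}\Sigma^\infty C_k(p)^+,
\end{equation}
where the transition maps multiply by $C_0(1)^+$. In particular $R_0 \simeq \bS$, and $R_k=R_m$ for $k \ge m$.
\end{cnstr}

\begin{cnstr} \label{cnstr:phi}
Define
$$\varphi: C_k(p) \times Z \longrightarrow \Hom(\C^p,\C^n), \qquad \varphi(a,h,g)=h+ga^*.$$
The two summands are orthogonal, because $\operatorname{tr}(ag^*h)=\operatorname{tr}(g^*ha)=0$. Hence $|h+ga^*|^2=|h|^2+|a|^2$, and $\varphi$ is proper. For fixed $g$, it is $O(p)$-equivariant, commutes with direct sums, and is the identity on $C_0(p)$. It therefore induces maps of orthogonal spectra $R_k \to \Map_*(Z_+,R_0)$ that respect units and products, the product in the target being pointwise. As $Z$ is a finite complex, the target represents $D(Z_+)$. We obtain an algebra map
$$\varphi:R_\infty \longrightarrow D(Z_+).$$
\end{cnstr}

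\subsection{The homology of the rank filtration}

We first bound the size of $H_*(R_k)$, and then find enough classes in the image of $\varphi$.

\begin{lem} \label{lem:Layers}
The spectrum $\gr_k R$ is finite, and its homology is free of rank $\binom{m}{k}$.
\end{lem}

\begin{proof}
We may assume $1 \le k \le m$. The pair $(C_k(p)^+,C_{k-1}(p)^+)$ is compact and semialgebraic, hence triangulable. Its cofiber is thus the one-point compactification of the locus where $a$ has rank exactly $k$.

On this locus put $U=(\ker a)^\perp$. Polar decomposition writes $a|_U$ uniquely as $i \circ \exp(y)$, with $i:U \to \C^p$ an isometry and $y$ in the space $\Herm(U)$ of self-adjoint operators. The equation $ha=0$ says that $h$ vanishes on $iU$. So the locus is a vector bundle over the compact manifold $N(p)$ of pairs $(U,i)$, with fiber
$$\Herm(U) \oplus \Hom\big((iU)^\perp,\C^n\big)$$
of real dimension $k^2+2n(p-k)$. The transition maps of (\ref{eqn:Rk}) induce the maps of Thom spaces covering the inclusions $N(p) \subset N(p+1)$.

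The bundle $N(p) \to \Gra_k(V)$ has $2(p-k)$-connected fibers and simply connected base. Letting $p$ grow, we find that $\gr_k R$ is bounded below and has Thom isomorphisms
$$H_q(\gr_k R) \cong H_{q+2nk-k^2}(\Gra_k(V)).$$
The Grassmannian has $\binom{m}{k}$ Schubert cells, all of even dimension. Finally, a bounded below spectrum with finitely generated total homology is finite.
\end{proof}

\begin{lem} \label{lem:Generators}
The ring $H^*(Z)=H_{-*}(D(Z_+))$ is exterior on classes $x_1,\dots,x_m$, of cohomological degrees $d_j=2(n-j)+1$, which lie in the image of $H_*(R_1)$ under $\varphi$.
\end{lem}

\begin{proof}
Fix $1 \le j \le m$ and identify $\C^j$ with $V_j$. Let $M$ be the space of triples $(\ell,t,h)$, where $\ell \subset V_j$ is a line, $t \in \mathbb{R}$, and $h:V_j \to \C^n$ vanishes on $\ell$. It is a vector bundle over $\mathbb{CP}^{j-1}$, and an oriented manifold of dimension $2nj-d_j$. Let $\pi_\ell:V \to V_j$ be orthogonal projection onto $\ell$, and consider the proper map
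$$M \longrightarrow C_1(j), \qquad (\ell,t,h) \longmapsto \begin{cases} (t\pi_\ell,\ h) & t \ge 0, \\ (0,\ h+|t|g_0\pi_\ell^*) & t \le 0. \end{cases}$$
By (\ref{eqn:Rk}), the fundamental class of $M^+$ gives an element of $H_{-d_j}(R_1)$. Let $x_j \in H^{d_j}(Z)$ be its image.

Composing with $\varphi$ gives $\Phi:M \times Z \to \Hom(V_j,\C^n)$. The linear map $\Phi(\ell,t,h,g)$ agrees with $h$ on $\ell^\perp$. On $\ell$ it agrees with $tg$ if $t \ge 0$, and with $|t|g_0$ if $t \le 0$. It depends on $g$ only through $g|_{V_j}$, so $x_j$ is pulled back from a class on $Z_j$ defined in the same way.

Let $S$ be the fiber of $Z_j \to Z_{j-1}$ over the basepoint. By means of $u=g(e_j)$, it is the unit sphere in $V_{j-1}^\perp \subset \C^n$, of dimension $d_j$. Up to sign, $\langle x_j,[S]\rangle$ is the degree of the proper map
$$\Phi:M \times S \longrightarrow \Hom(V_j,\C^n).$$
We compute this degree by solving $\Phi=-g_0$. On $\ell^\perp$, the equation just determines $h$. To examine it on $\ell$, choose a spanning vector $v=v'+ce_j$ with $v' \in V_{j-1}$. For $t \le 0$ it reads $|t|v=-v$, which is impossible. For $t>0$ it reads
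$$(1+t)v'+c(tu+e_j)=0.$$
The two terms are orthogonal, so the only solution is $\ell=\C e_j$, $t=1$, $u=-e_j$. In the chart $c=1$, the left side has derivative $2\,dv'+u\,dt+du$ there, which is an isomorphism onto $V_{j-1} \oplus V_{j-1}^\perp=\C^n$. The unique solution is thus a regular point of $\Phi$, and the degree is $\pm 1$.

The Leray--Hirsch theorem, applied to each of the sphere bundles $Z_m \to \dots \to Z_0=*$, now shows that the products of distinct $x_j$ form a basis of $H^*(Z)$. This group is then torsion free, so the odd classes $x_j$ square to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rank}]
Let $\Lambda_{\le k} \subset H^*(Z)$ be the summand spanned by products of at most $k$ of the $x_j$. It is free of rank $r=\sum_{i \le k}\binom{m}{i}$. By Lemma \ref{lem:Generators} and multiplicativity, the image of $H_*(R_k) \to H^*(Z)$ contains $\Lambda_{\le k}$. By Lemma \ref{lem:Layers} and induction on $k$, the group $H_*(R_k)$ can be generated by $r$ elements. Composing with the projection onto $\Lambda_{\le k}$ therefore gives a surjection $H_*(R_k) \to \Lambda_{\le k}$ which must be an isomorphism. It follows that $H_*(R_k)$ injects into $H^*(Z)$ with image exactly $\Lambda_{\le k}$.

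Taking $k=m$ shows that $\varphi$ is a homology isomorphism of finite spectra, and so an equivalence. Moreover, $H_*(\gr R)$ is the graded ring $\bigoplus_k \Lambda_{\le k}/\Lambda_{\le k-1}$, which is exterior on the $x_j$ placed in weight $1$.
\end{proof}

\section{Koszul Duality and the Augmentation Ideal} \label{sec:Koszul}

In this section we convert the rank filtration into a decreasing filtration of $A=\Sus \Omega SU(n)$, proving the result announced in the Introduction for all $2 \le n \le \infty$:

\begin{thm} \label{thm:Ideal}
There is a graded $\Aoo$-algebra $(K^0,K^1,\dots)$ of connective spectra, with an algebra map to $(A,A,\dots)$, such that $H_*(K^k)$ maps isomorphically onto $P_{\ge k}$ for each $k$.
\end{thm}

\subsection{The filtered Koszul dual}

Each point of a space $Y$ makes $\bS$ into a $D(Y_+)$-module by evaluation, and these modules form a local system on $Y$. When $Y$ is pointed, the monodromy of this local system is an algebra map
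\begin{equation} \label{eqn:EM}
\Sus \Omega Y \longrightarrow \End_{D(Y_+)}(\bS),
\end{equation}
natural in $Y$. We use the following form of the Eilenberg--Moore theorem.

\begin{thm}[{\cite[\S 4.22]{DGI}, \cite[\S 3]{BM}}] \label{thm:EM}
If $Y$ is a simply connected finite complex, then \emph{(\ref{eqn:EM})} is an equivalence.
\end{thm}

\begin{cnstr} \label{cnstr:K}
Let $n$ be finite, and work in $\Z$-filtered spectra. The unit $\one$ is $\bS$ in weights $\ge 0$ and is zero below. The map $\varphi$, followed by evaluation at $g_0$, gives an augmentation $R \to \one$. Let
$$E=\End_R(\one), \qquad B=\one \otimes_R \one, \qquad K^k=E_{-k}.$$
Here $E$ is the endomorphism object formed internally to $\Z$-filtered spectra, so it is a $\Z$-filtered algebra \cite[\S 4.7.1]{HA}. Restricting the algebra map from $E$ to the constant object $E_\infty$ along $k \mapsto -k$ gives a map of graded algebras
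$$(K^0,K^1,\dots) \longrightarrow (E_\infty,E_\infty,\dots).$$
\end{cnstr}

\begin{lem} \label{lem:Kformula}
There are equivalences $K^k \simeq D(B_\infty/B_{k-1})$, compatible as $k \in \Z$ varies. Moreover $K^0 \simeq E_\infty \simeq A$ as algebras.
\end{lem}

\begin{proof}
The unit $\one$ is the fiber of the map from the constant object $\bS$ to the object that is $\bS$ in negative weights and zero elsewhere. For any $\Z$-filtered $Y$, the spectra of maps from $Y$ to these two objects are $D(Y_\infty)$ and $D(Y_{-1})$. So the spectrum of maps $Y \to \one$ is $D(Y_\infty/Y_{-1})$.

By extension of scalars, $E$ is the internal mapping object from $B$ to $\one$. Thus $E_{-k}$ is the spectrum of maps from the shift $\{B_{i+k}\}_i$ to $\one$, which gives the formula.

Since $B$ vanishes in negative weights, the formula shows that $K^0 \simeq E_\infty \simeq D(B_\infty)$. As $B_\infty=\bS \wedge_{R_\infty} \bS$, this says that the algebra map $E_\infty \to \End_{R_\infty}(\bS)$ induced by the monoidal functor $\colim$ is an equivalence. Its target is $A$ by Theorems \ref{thm:Rank} and \ref{thm:EM}.
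\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ideal} for finite $n$]
The graded spectrum $\gr B$ is the bar construction on $\gr R$. Because $\gr_0 R \simeq \bS$, its skeletal filtration stops in weight $k$ at the $k$th skeleton, and so $\gr_k B$ is finite. By Theorem \ref{thm:Rank}, the $E^2$-page of the resulting spectral sequence
$$\operatorname{Tor}^{H_*(\gr R)}(\Z,\Z) \Longrightarrow H_*(\gr B)$$
is a divided power algebra on classes of weight $1$ and total degrees $-2,-4,\dots,-2m$. It is free and lies in even total degree, so there are no differentials or additive extensions. Dualizing, we get an abstract isomorphism of graded groups
$$H_*(D(\gr_k B)) \cong P_k.$$
In particular, $D(\gr_k B)$ is $2k$-connective and has even homology.

By Lemma \ref{lem:Kformula}, we have $K^k/K^{k+1} \simeq D(\gr_k B)$ and $K^k \simeq \lim_l D(B_l/B_{k-1})$. The layers of this tower are the $2l$-connective spectra $D(\gr_l B)$ with $l \ge k$, so $K^k$ is $2k$-connective. It follows that $H_q(K^k) \cong H_q(K^k/K^l)$ for large $l$, and this group vanishes when $q$ is odd. The long exact sequences in homology therefore break up. They identify the groups $H_*(K^k)$ with subgroups
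$$P=J^0 \supset J^1 \supset J^2 \supset \cdots, \qquad J^k/J^{k+1} \cong P_k.$$

The quotient $P/J^1$ is $\Z$ in degree zero, so $J^1=P_{\ge 1}$. Multiplicativity now gives $P_{\ge k}=(J^1)^k \subset J^k$. The surjection $P/P_{\ge k} \to P/J^k$ is a map between free abelian groups of the same finite rank, and hence $J^k=P_{\ge k}$.
\end{proof}

\begin{exm}
When $n=2$, the filtration $R$ has just two terms, $\bS \to D(S^3_+)$, and $\gr_k B \simeq \bS^{-2k}$. The layers $K^k/K^{k+1} \simeq \bS^{2k}$ are the James summands of $\Sus \Omega S^3$.
\end{exm}

\subsection{The limiting case}

To treat $\Omega SU \simeq BU$, we check that the construction is compatible with the inclusions $SU(n) \subset SU(n+1)$. On Stiefel manifolds these are given by $g \mapsto g \oplus 1$. We record the value of $n$ with a superscript.

\begin{proof}[Proof of Theorem \ref{thm:Ideal} for $n=\infty$]
Given $(a,h) \in C^{(n+1)}_k(p)$, let $b$ be the last column of $a$ and $c$ the last row of $h$, and let $a'$ and $h'$ be what remains when these are deleted. Then $h'a'=0$ and $cb=0$. Define
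$$\rho:C^{(n+1)}_k(p) \longrightarrow C^{(n)}_k(p) \times \Hom(\C^p,\C), \qquad \rho(a,h)=\big((a',h'),\ c+b^*\big).$$
As $cb=0$, this map preserves norms and is proper. It is equivariant, commutes with direct sums, is the evident homeomorphism when $k=0$, and satisfies
$$h+(g \oplus 1)a^*=\begin{pmatrix} h'+g(a')^* \\ c+b^* \end{pmatrix}.$$
The extra factor $\Hom(\C^p,\C)$ is only a suspension coordinate. Including it in every $C^{(n)}_k(p)$, and so also in $S^{2np}$, changes Constructions \ref{cnstr:R} and \ref{cnstr:phi} by a multiplicative stable equivalence. Thus $\rho$ gives a map of filtered algebras $R^{(n+1)} \to R^{(n)}$ lying over the restriction $D(SU(n+1)_+) \to D(SU(n)_+)$. In particular it respects the augmentations.

Restriction of scalars gives algebra maps $E^{(n)} \to E^{(n+1)}$. By the naturality of (\ref{eqn:EM}), the induced maps on colimits are the standard ones $\Sus \Omega SU(n) \to \Sus \Omega SU(n+1)$. Set $E=\colim_n E^{(n)}$ and $K^k=E_{-k}$. Sequential colimits of algebras are computed on underlying objects and commute with homology, so the theorem follows from the finite case.
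\end{proof}

\section{The \texorpdfstring{$\Aoo$}{A-infinity} Splitting of the Bott Filtration} \label{sec:Split}

It remains only to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $X$ be the Bott filtration and $K$ the graded algebra of Theorem \ref{thm:Ideal}. By that theorem and Theorem \ref{thm:BottMitchell}, the hypotheses of Lemma \ref{lem:Opposite} hold. Part (2) of the lemma says that $X$, with any $\Aoo$ structure, is equivalent to its associated graded.

For existence we use part (1). Since $F_{n,k}F_{n,l}=F_{n,k+l}$, the spaces $F_{n,k}$ form a graded submonoid of $\Omega U(n)$ under pointwise multiplication. By the Eckmann--Hilton argument, the identity of $\Omega U(n)$ refines to an $\Aoo$ equivalence from pointwise multiplication to loop composition. Next, the map of pointed spaces
$$U(n) \longrightarrow SU(n), \qquad u \longmapsto \lambda(\det u)^{-1}u$$
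loops to an $\Aoo$ map $\Omega U(n) \to \Omega SU(n)$. Every $\gamma \in F_{n,k}$ has $\det \gamma(z)=z^k$, so this map sends $\gamma$ to $\lambda^{-k}\gamma$. Taking suspension spectra of the composite, we have made $\res X \to \underline{A}$ into a map of graded algebras, as required.
\end{proof}

\end{document}
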